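\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Note}[Thm]{Note}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ro}{\mathfrak{R}}
\newcommand{\La}{\mathfrak{L}}
\newcommand{\ift}{\int_{0}^{\infty}}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{The range of rational Landen transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 33; Secondary 11J86, 65D30}

\begin{abstract}
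Manna and Moll constructed rational Landen transformations, of every order of
convergence, for rational functions integrated over the real line. We
determine all the integrals $\int |x|^{s-1}R(x)\,dx$, with $0<s\le 1$, over
the line or the half-line, that admit such transformations. The exponent $s$
must be rational, and the only rational case that fails is the unweighted
half-line. This answers in the negative their question about odd integrands.
In the exceptional case radicals restore convergence, but only at a linear rate.
\end{abstract}

\maketitle

\section{Introduction} \label{sec-intro}

Gauss evaluated the complete elliptic integral by repeatedly replacing its two
parameters with their arithmetic and geometric means. The integral does not
change, and the parameters converge quadratically to values at which it is
elementary. A map on the parameters of an integral that leaves its value fixed
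is now known as a {\em Landen transformation}. The history is told in
\cite{survey}.

Boros and Moll \cite{boros} found transformations of this kind for even
rational functions on $[0,\infty)$. Hubbard and Moll \cite{hubbard} recognized
them as direct images under $x\mapsto (x^2-1)/2x$ and proved convergence.
Manna and Moll \cite{mm} used the maps $\cot\theta\mapsto\cot m\theta$ to treat
every rational function integrable over $\R$, for every $m\geq2$. The resulting
iteration converges with order $m$; see \cite{survey,mmms}. Related maps are
studied from the viewpoint of arithmetic dynamics in \cite{jks}. It was asked
in \cite{mm} whether odd integrands on the half-line can be treated as well.

These integrals belong to a single family. Let $\Gamma$ be $[0,\infty)$ or
$\R$, let $0<s\le1$, and put
\begin{equation} \label{integral}
I(R) := \int_{\Gamma} |x|^{s-1}R(x)\,dx, \qquad R(x)=\frac{B(x)}{A(x)}.
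\end{equation}
We denote by $\Ro=\Ro_p(\Gamma,s)$ the space of pairs $(A,B)$ of real
polynomials that satisfy the following conditions.
\begin{itemize}
\item The polynomial $A$ is monic of degree $p\ge2$, with $p$ even if $\Gamma=\R$.
\item It has no zeros on $\Gamma$.
\item The degree of $B$ is at most $p-1$ if $s<1$, and at most $p-2$ if $s=1$.
\end{itemize}
The coefficients identify $\Ro$ with an open subset of a real vector space, on
which $I$ is finite and continuous.

A {\em rational Landen transformation} on a nonempty open set $U\subset\Ro$ is
a map $\Phi:U\to U$, given by rational functions of the coefficients that are
regular on $U$, such that $I\circ\Phi=I$. Write $(A_n,B_n)$ for the iterates of
$(A,B)$. We call $\Phi$ {\em convergent} if $A_n\to A_*$ for all initial data in
$U$, where $A_*$ is one fixed polynomial without zeros on $\Gamma$. It has
{\em order $m$} if, in addition, each sequence $(A_n,B_n)$ approaches a limit
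with error $O(\theta^{m^n})$, for some $\theta<1$ depending on the initial data.

The main theorem of \cite{mm} is the case $\Gamma=\R$, $s=1$. The even
integrands of \cite{boros} give the case $\Gamma=[0,\infty)$, $s=\frac12$. We
know of no earlier result for any other pair $(\Gamma,s)$. Our main result,
Theorem \ref{thm-main}, settles all of them. There are three cases.

\medskip
\no{\bf Case 1}: $s$ is rational and $(\Gamma,s)\neq([0,\infty),1)$.

\smallskip
For every $p$ and every $m\ge2$ we give an explicit rational Landen
transformation of order $m$, defined on the whole of $\Ro$. It is linear in
$B$, it is defined over $\Q$, and it requires no factorization of $A$. In view of
\begin{equation} \label{multisection}
\ift x^{j-1}R(x^k)\,dx=\frac1k\ift x^{j/k-1}R(x)\,dx,
\end{equation}
this covers the rational integrands $x^{j-1}R(x^k)$ with $1\le j<k$. The even
ones correspond to $k=2$.

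\medskip
\no{\bf Case 2}: $s$ is irrational.

\smallskip
Every rational Landen transformation multiplies all the poles by one constant.
None is convergent, on any open set.

\medskip
\no{\bf Case 3}: $\Gamma=[0,\infty)$ and $s=1$.

\smallskip
By \eqref{multisection} with $j=k=2$, this is the case of a general odd
integrand. Again no rational Landen transformation is convergent, on any open
set. The only ones defined on all of $\Ro$ are the substitutions
$x\mapsto\lambda x$ and $x\mapsto\lambda/x$, where $\lambda$ may depend on the
integrand. If radicals are allowed, there are transformations that converge
linearly. We prove that this rate is optimal, even when auxiliary variables and
branching are permitted (Corollary \ref{cor-linear}).

\medskip
Several of the ingredients are known. The use of direct images comes from
\cite{hubbard}. Our maps on the poles are damped relatives of the Halley and
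Pad\'e iterations for the $k$-th root of a matrix \cite{gawlik,iannazzo}. The
idea of gaining global convergence from a rational step size that is built with
sums of squares goes back to Shub and Smale \cite{shub}; see \cite{mcmullen} for
the obstructions in the holomorphic setting. The negative results use the
classical independence of logarithms of algebraic functions \cite{ostrowski}
and of algebraic numbers \cite{baker}. Restrictions of a similar flavor for
rational mean iterations are due to P.~Borwein \cite{borwein}.

Section \ref{sec-example} shows the construction in a small case. Sections
\ref{sec-family} and \ref{sec-damping} describe its action on the poles. The
new integrand is defined in Section \ref{sec-integrand}, and convergence is
proved in Section \ref{sec-convergence}. Section \ref{sec-rigidity} contains the
converse and the main theorem. Section \ref{sec-radicals} deals with radicals,
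and Section \ref{sec-examples} has further examples.

\section{An example} \label{sec-example}

Take $\Gamma=[0,\infty)$, $s=\frac23$ and
\[
R(x)=\frac{b_0x+b_1}{x^2+a_1x+a_2}=\frac{r_1}{x+t_1}+\frac{r_2}{x+t_2}.
\]
Powers and logarithms have their principal values. Then
\[
I(R)=\ift x^{-1/3}R(x)\,dx=\frac{2\pi}{\sqrt3}
\left(r_1t_1^{-1/3}+r_2t_2^{-1/3}\right).
\]
This suggests the rule
\begin{equation} \label{rule}
t_j\mapsto t_jf(t_j)^3,\qquad r_j\mapsto r_jf(t_j),
\end{equation}
with $f$ a rational approximation to $t^{-1/3}$. The new coefficients are
symmetric in the two poles, so they are rational in the old ones.

Halley's method uses $f(t)=(t+2)/(2t+1)$. This choice fails for
$A(x)=x^2-\frac{24}{13}x+1$. Here $t_1=(-12+5i)/13$ and
\[
\arg t_1+3\arg f(t_1)=2\arctan5-6\arctan\tfrac53<-\pi .
\]
The pole crosses the path of integration, and the cube root changes branch.

The remedy is to let $f$ depend on $A$. Define
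\[
\delta=\left[1+16\left(\frac{2(a_2-1)}{1+a_1+a_2}\right)^2
+256\left(\frac{1-a_1+a_2}{1+a_1+a_2}\right)^2\right]^{-1}
\]
and
\[
f(t)=\frac{(3-\delta)t+(3+\delta)}{(3+\delta)t+(3-\delta)}.
\]
We will see that \eqref{rule} now preserves the integral whenever $A$ has no
zeros on $[0,\infty)$. Moreover $(a_1,a_2;b_0,b_1)$ converges cubically to
$(2,1;L,L)$, where $I(R)=2\pi L/\sqrt3$.

\begin{Note}
The dependence on $A$ cannot be avoided. With exponent $1/k$ in place of $1/3$,
a fixed $f$ respects the branch of the root exactly when $W(w)=wf(w^k)$ maps the
sector $|\arg w|<\pi/k$ into itself. By symmetry, $W$ then maps each of the $k$
rotated sectors into itself. A boundary point is adjacent to two sectors, so
each sector is its own full preimage. By the Riemann--Hurwitz formula, each
contains $\deg W-1$ of the $2\deg W-2$ critical points. Hence $k\le2$ or
$\deg W=1$.
\end{Note}

\section{A family of rational functions} \label{sec-family}

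In Sections \ref{sec-family}--\ref{sec-convergence} we are in Case 1, and
$m\geq2$ is fixed. Write
\[
s=1-\frac qk,\qquad 0\le q<k,
\]
with $q,k$ coprime integers. Put $\nu=1$ for the half-line and $\nu=2$ for the
line. Then $\kappa:=\nu k\ge2$. The function
\[
t(y):=-y^{\nu}
\]
has the property that $y\notin\Gamma$ if and only if $t(y)$ lies in
$\Omega:=\C\setminus(-\infty,0]$.

Let $\tau(w)$ be the Taylor polynomial of $\tanh(\kappa^{-1}\artanh w)$ at $0$,
up to degree $m-1$. It is odd and has rational coefficients. Define
\begin{equation} \label{def-phi}
\varphi(w):=\frac{1-\tau(w)}{1+\tau(w)},\qquad
g(w):=-\kappa\log\varphi(w)=2\kappa\artanh\tau(w).
\end{equation}
Then
\begin{equation} \label{contact}
g(w)=2\artanh w+O(w^m),
\end{equation}
and in particular $g'(0)=2$. Fix an integer $N\ge4$ such that
\begin{equation} \label{def-N}
|\tau(w)|<1\quad\text{and}\quad|g'(w)-2|\le1\qquad\text{for }|w|\le2/N.
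\end{equation}
For $m\le3$ we have $\tau(w)=w/\kappa$ and $g'(w)=2/(1-w^2/\kappa^2)$, so we can
take $N=4$.

\begin{Lem} \label{lem-g}
For $|w|\le2/N$ there are $\beta_1,\beta_2\in[1,3]$ such that
$\re g(w)=\beta_1\re w$ and $\im g(w)=\beta_2\im w$.
\end{Lem}
\begin{proof}
The function $g$ is real on the real axis. It is odd, so it is imaginary on the
imaginary axis. For $w=u+iv$ this gives
\[
\re g(w)=\int_0^u\re g'(\xi+iv)\,d\xi,\qquad
\im g(w)=\int_0^v\re g'(u+i\xi)\,d\xi .
\]
Now use \eqref{def-N}.
\end{proof}

For $t\in\Omega$ we use the coordinates
\[
\ell=\log t,\qquad z=\frac{t-1}{t+1}=\tanh\frac{\ell}{2}.
\]

\begin{Lem} \label{lem-z}
There are continuous functions $\gamma_1,\gamma_2$ on the strip
$|\im\ell|<\pi$ such that
\[
\re z=\gamma_1\re\ell,\qquad \im z=\gamma_2\im\ell,\qquad
0<\gamma_1,\gamma_2\le\tfrac12(1+|z|^2).
\]
\end{Lem}
\begin{proof}
If $\ell=u+iv$, then
\[
z=\frac{\sinh u+i\sin v}{\cosh u+\cos v},\qquad
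\frac{1+|z|^2}{2}=\frac{\cosh u}{\cosh u+\cos v}.
\]
Both $(\sinh u)/u$ and $(\sin v)/v$ lie in $(0,\cosh u]$.
\end{proof}

\section{The damping of the poles} \label{sec-damping}

Let $x_1,\dots,x_p$ be the roots of $A$, repeated according to multiplicity.
Let $\ell_j$ and $z_j$ be the coordinates of $t_j=t(x_j)$, and let
$e_1,\dots,e_p$ be the elementary symmetric functions of $z_1,\dots,z_p$. Each
$e_i$ is an integer polynomial in the coefficients of $A$ divided by
$\prod(1+t_j)$. This product is $A(1)$ for the half-line and $A(1)A(-1)$ for
the line. Hence the $e_i$ are real rational functions, regular on $\Ro$. The
same is true of the {\em damping factor}
\begin{equation} \label{def-delta}
\delta=\delta(A):=\left(1+\sum_{i=1}^p(N^ie_i)^{2\lfloor m/2\rfloor}\right)^{-1}.
\end{equation}

\begin{Lem} \label{lem-delta}
Let $\zeta=\max_j|z_j|$. Then $0<\delta\le1$ and $\delta\zeta^2\le4/N^2$. In
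particular $|\delta z_j|\le2/N$. Moreover $1-\delta=O(\zeta^{m-1})$ as
$\zeta\to0$.
\end{Lem}
\begin{proof}
The bound on $\delta\zeta^2$ is clear if $N\zeta/2\le1$. Suppose that
$N\zeta/2>1$. The $z_j$ are the roots of $z^p-e_1z^{p-1}+\cdots\pm e_p$, so
$\zeta^p\le\sum|e_i|\zeta^{p-i}$. Therefore $|e_i|\ge(\zeta/2)^i$ for some $i$,
and $\delta^{-1}\ge(N\zeta/2)^2$. The last assertion follows from
$e_i=O(\zeta^i)$ and $2\lfloor m/2\rfloor\ge m-1$.
\end{proof}

Now define
\begin{equation} \label{def-T}
f_A(y):=\varphi\left(\delta(A)\,\frac{t(y)-1}{t(y)+1}\right),\qquad
T_A(y):=y\,f_A(y)^k .
\end{equation}
By Lemma \ref{lem-delta} and \eqref{def-N}, $f_A$ is holomorphic at each $x_j$,
and $\re f_A(x_j)>0$. Since $t(T_A(y))=t(y)f_A(y)^{\kappa}$, the map $T_A$ is
given in the logarithmic coordinate by
\begin{equation} \label{step}
\ell\mapsto\ell':=\ell+\kappa\log f_A=\ell-g(\delta z).
\end{equation}

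\begin{Prop} \label{prop-contract}
For each root $x_j$ we have
\[
\re\ell_j'=(1-c_1)\re\ell_j,\qquad\im\ell_j'=(1-c_2)\im\ell_j,
\]
where $\delta\gamma_i(\ell_j)\le c_i\le15/8$ for $i=1,2$. The path
\begin{equation} \label{path}
u\mapsto x_j\exp\bigl(uk\log f_A(x_j)\bigr),\qquad0\le u\le1,
\end{equation}
joins $x_j$ to $T_A(x_j)$ without meeting $\Gamma$, and
$\ell_j'=\log t(T_A(x_j))$.
\end{Prop}
\begin{proof}
Lemmas \ref{lem-g} and \ref{lem-z} give the two formulas, with
$c_i=\beta_i\delta\gamma_i$. By Lemma \ref{lem-delta},
\[
c_i\le\tfrac32(\delta+\delta\zeta^2)\le\tfrac32\left(1+\tfrac4{N^2}\right)
\le\tfrac{15}8 .
\]
Thus $|\im\ell_j'|\le|\im\ell_j|<\pi$. Along \eqref{path} the function $t$
equals $\exp((1-u)\ell_j+u\ell_j')$, which lies in $\Omega$.
\end{proof}

\section{The transformation of the integrand} \label{sec-integrand}

We define $\La(A,B):=(H,J)$ by
\begin{equation} \label{def-HJ}
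H(x):=\prod_{j=1}^p\bigl(x-T_A(x_j)\bigr),\qquad
\frac{J(x)}{H(x)}:=\sum_{A(\xi)=0}\ \Res_{y=\xi}\
\frac{R(y)f_A(y)^q}{x-T_A(y)},
\end{equation}
where the sum is over the distinct roots of $A$.

These polynomials can be computed without the roots. Let $X$ be the companion
matrix of $A$, that is, the matrix of multiplication by $y$ on $\R[y]/(A)$ in
the basis $1,y,\dots,y^{p-1}$. Let $\mathbf b$ be the column of coordinates of
$B$ in this basis. If $F$ is holomorphic at the roots of $A$, the sum of the
residues of $F/A$ at those roots is the last coordinate of $F$ modulo $A$.
Therefore
\begin{equation} \label{matrix}
\begin{aligned}
H(x)&=\det\bigl(x-T_A(X)\bigr),\\
J(x)&=(0,\dots,0,1)\,\operatorname{adj}\bigl(x-T_A(X)\bigr)\,f_A(X)^q\,\mathbf b .
\end{aligned}
\end{equation}

\begin{Thm} \label{thm-invariance}
The map $\La$ is a rational Landen transformation on all of $\Ro$. It is
defined over $\Q$ and is linear in $B$.
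\end{Thm}
\begin{proof}
With $z=z(t(y))$, the function $f_A$ is the quotient of
$(t(y)+1)^m(1-\tau(\delta z))$ by $(t(y)+1)^m(1+\tau(\delta z))$. These are
polynomials in $y$ and $\delta$ over $\Q$, and the second does not vanish at
any $x_j$. Its value at $X$ is thus an invertible matrix. So \eqref{matrix} is
rational over $\Q$, regular on $\Ro$ and linear in $B$. By Proposition
\ref{prop-contract}, $H$ has no zeros on $\Gamma$. Clearly $\deg J\le p-1$. If
$s=1$, then $q=0$, and the coefficient of $x^{p-1}$ in $J$ is the sum of the
residues of $R$, which is zero. Hence $\La$ maps $\Ro$ into itself.

By continuity it suffices to prove invariance when $A$ has simple roots. Then
\[
R(x)=\sum_j\frac{r_j}{x-x_j},\qquad
\frac{J(x)}{H(x)}=\sum_j\frac{r_jf_A(x_j)^q}{x-T_A(x_j)} .
\]
Introduce the function
\begin{equation} \label{def-S}
S(\xi):=\int_\Gamma\frac{|x|^{s-1}}{x-\xi}\,dx,\qquad\xi\notin\Gamma .
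\end{equation}
For $\Gamma=\R$ and $s=1$ we take the symmetric principal value $\pm\pi i$. The
function $S$ is holomorphic, and $S(c\xi)=c^{s-1}S(\xi)$ for $c>0$. Hence
\begin{equation} \label{ode}
\xi S'(\xi)=(s-1)S(\xi).
\end{equation}
Integrating \eqref{ode} along the path \eqref{path}, and using $(s-1)k=-q$, we
obtain $S(T_A(x_j))=f_A(x_j)^{-q}S(x_j)$. It follows that
$I(J/H)=\sum r_jS(x_j)=I(R)$.
\end{proof}

We record one more form of \eqref{def-HJ}. Multiply it by a function $F(x)$
that is holomorphic near the roots of $H$, and integrate around those roots.
Cauchy's formula gives
\begin{equation} \label{dual}
\sum_{H(\xi)=0}\Res_{\xi}\ \frac JH\,F=
\sum_{A(\xi)=0}\Res_{\xi}\ R\,f_A^q\,(F\circ T_A).
\end{equation}

\section{The convergence of the iterates} \label{sec-convergence}

Let $(A_n,B_n)=\La^n(A,B)$ and $R_n=B_n/A_n$.

\begin{Thm} \label{thm-convergence}
For every $(A,B)\in\Ro$ there are $\theta<1$ and real numbers $L,L'$ such that,
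coefficient by coefficient,
\[
A_n=(1+x^\nu)^{p/\nu}+O(\theta^{m^n}),\qquad
B_n=(L+L'x)(1+x^\nu)^{p/\nu-1}+O(\theta^{m^n}).
\]
Here $L'=0$ if $\nu=1$ or $s=1$. Consequently
\begin{equation} \label{value}
\int_\Gamma|x|^{s-1}R(x)\,dx=\frac{\pi L}{\sin(\pi s/\nu)}
=\frac{\pi}{\sin(\pi s/\nu)}\,R_n(0)+O(\theta^{m^n}).
\end{equation}
\end{Thm}
\begin{proof}
{\em The global phase}. By Proposition \ref{prop-contract}, neither
$|\re\ell_j|$ nor $|\im\ell_j|$ increases under iteration. So the $\ell_j$ stay
in a compact part of the strip $|\im\ell|<\pi$. There the $z_j$ are bounded, and
$\delta$, $\gamma_1$, $\gamma_2$ are bounded away from zero. The factors
$|1-c_i|$ are then bounded by a constant less than $1$, and every $\ell_j$
tends to $0$.

\smallskip
{\em The local phase}. Let $\varepsilon$ be small. Suppose that all the roots of
a denominator satisfy $|\ell_j|\le\varepsilon$, and let $|\ell|\le\varepsilon$.
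By \eqref{contact} and Lemma \ref{lem-delta},
\[
\ell-g(\delta z)=\bigl[2\artanh z-g(z)\bigr]+\bigl[g(z)-g(\delta z)\bigr]
=O(\varepsilon^m).
\]
Thus there are constants $C$ and $\varepsilon_0\le\frac12$, with
$C\varepsilon_0^{m-1}<1$, such that the map \eqref{step} is holomorphic and
satisfies $|\ell'|\le C\varepsilon^m$ whenever $\varepsilon\le\varepsilon_0$.

Let $D=\{y:|\log t(y)|\le\varepsilon_0\}$. It has $\nu$ components, one around
each root $y_*$ of $1+y^\nu$. After discarding finitely many iterates, which
changes only $\theta$, we may assume that the roots of $A$ lie in the interior
of $D$. Each component contains $p/\nu$ of them. For $y\in D$ put
\[
T^{(n)}:=T_{A_{n-1}}\circ\cdots\circ T_{A_0},\qquad
\ell^{(n)}(y):=\log t\bigl(T^{(n)}(y)\bigr).
\]
The roots of $A_n$ are the $T^{(n)}(x_j)$. By induction $T^{(n)}$ is holomorphic
on $D$ and $|\ell^{(n)}|\le\varepsilon_n$, where
$\varepsilon_{n+1}=C\varepsilon_n^m$. Hence $\varepsilon_n=O(\theta^{m^n})$ for
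some $\theta<1$. On the component around $y_*$ we have
$T^{(n)}=y_*e^{\ell^{(n)}/\nu}$. This proves the statement about $A_n$.

\smallskip
{\em The numerator}. By \eqref{step}, the product of the first $n$ factors $f$
along the orbit of $y$ is $\exp((\ell^{(n)}-\ell^{(0)})/\kappa)$. Repeated use of
\eqref{dual} gives
\[
R_n(x)=\frac1{2\pi i}\int_{\partial D}
\frac{R(y)\exp\bigl(q(\ell^{(n)}(y)-\ell^{(0)}(y))/\kappa\bigr)}
{x-T^{(n)}(y)}\,dy,\qquad|x|=2 .
\]
Replace $\ell^{(n)}$ by $0$ and $T^{(n)}$ by $y_*$. The error is
$O(\theta^{m^n})$, uniformly on $|x|=2$. What remains is a linear combination of
the functions $1/(x-y_*)$. Cauchy's estimates applied to $B_n=A_nR_n$ now give
the statement about $B_n$. The limit lies in $\Ro$, which forces $L'=0$ when
$s=1$.

Finally, $I$ is invariant and continuous, so it equals its value at the limit.
The term $L'x$ is odd and contributes nothing, and
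$\int_\Gamma|x|^{s-1}(1+x^\nu)^{-1}dx=\pi/\sin(\pi s/\nu)$.
\end{proof}

\section{The rigidity of Landen transformations} \label{sec-rigidity}

Now let $(\Gamma,s)$ be arbitrary, and let $\Phi(A,B)=(H,J)$ be any rational
Landen transformation on an open set $U$. Let $K$ be the field of complex
rational functions of the coefficients of $A$ and $B$.

Call a point of $U$ {\em regular} if the roots of $A$ are simple there and $H$
has its largest possible number $n\le p$ of distinct roots. Such points are
dense. We work in a complex neighborhood of one of them, where the identity
$I\circ\Phi=I$ persists by analytic continuation. Let $x_j$ be the roots of $A$
and $r_j$ the residues of $B/A$. Let $x_1',\dots,x_n'$ be the distinct roots of
$H$ and $r_i'$ the residues of $J/H$. All of these are holomorphic. They belong
to the field $\mathcal F$ of meromorphic germs that are algebraic over $K$.

The $x_j$ and $r_j$ are algebraically independent over $\C$, except for the
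relation $\sum r_j=0$ when $s=1$. They generate over $\C$ the splitting field $E$ of $A$,
whose Galois group over $K$ is the symmetric group $S_p$. Let $G$ be the Galois
group of $AH$ over $K$. It permutes the pairs $(x_j,r_j)$ in all possible ways,
and it also permutes the pairs $(x_i',r_i')$.

The first lemma is classical \cite{ostrowski}. We include the short proof.

\begin{Lem} \label{lem-indep}
Let $y_1,\dots,y_d\in\mathcal F$ be holomorphic and nonvanishing.
\begin{enumerate}
\item[(a)] If the $\log y_i$ are linearly independent over $\Q$ modulo
constants, then $1,\log y_1,\dots,\log y_d$ are linearly independent over
$\mathcal F$.
\item[(b)] If $\alpha$ is irrational and no quotient $y_i/y_j$ with $i\ne j$ is
constant, then $y_1^\alpha,\dots,y_d^\alpha$ are linearly independent over
$\mathcal F$.
\end{enumerate}
\end{Lem}
\begin{proof}
Finitely many elements of $\mathcal F$ can be viewed as rational functions on a
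normal projective variety. Along a prime divisor $P$, the residue of $dy/y$ is
$\ord_Py$ and that of $dy$ is zero. A function of order zero along every $P$ is
constant.

(a) Take a nontrivial relation $\sum g_i\log y_i=g_0$ with the fewest nonzero
$g_i$, $i\ge1$, and make one of these equal to $1$. Each partial derivative gives a
shorter relation, so $g_1,\dots,g_d$ are constants. Residues give
$\sum g_i\ord_Py_i=0$ for all $P$. This linear system has integer coefficients,
so it has a nonzero integer solution $(n_i)$. Then $\prod y_i^{n_i}$ is
constant, a contradiction.

(b) Take a shortest relation $\sum g_iy_i^\alpha=0$, numbered so that
$g_1g_2\neq0$, and divide it by its first term. Differentiation shows that
$(g_2/g_1)(y_2/y_1)^\alpha$ is constant. Hence
$\alpha\ord_P(y_2/y_1)$ is an integer for all $P$. So $y_2/y_1$ is constant, a
contradiction.
\end{proof}

\begin{Lem} \label{lem-galois}
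Let $s=1$, and let $V$ be the $\Q$-span of the $r_j$. Suppose that $V$ is
contained in the $\Q$-span of the $r_i'$. Then $n=p$ and, after renumbering,
\[
r_j'=c\,r_j,\qquad x_j'=T(x_j),
\]
with $c$ a nonzero rational number and $T\in K[y]$.
\end{Lem}
\begin{proof}
We have $\dim V=p-1$ and $\sum r_i'=0$. Hence $n=p$, the $r_i'$ span $V$, and they
satisfy no other linear relation over $\Q$. In particular they are distinct and
nonzero. They form a subset of $V$ that is invariant under $S_p$.

Consider a nonzero vector $\sum c_jr_j$ in $V$. The $c_j$ take at least two
values, say with multiplicities $p_1,p_2,\dots$. The orbit of the vector has
$p!/(p_1!\,p_2!\cdots)$ elements. This number is at least $p$, with equality
only for the multiplicities $1$ and $p-1$. Therefore the $r_i'$ are the $p$
vectors $c\,r_j$, for one value of $c$.

The pair $(x_j',r_j')$ is determined by its second entry. So $G$ permutes the
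$x_j'$ exactly as it permutes the $x_j$. Thus $x_1'\in K(x_1)$, say
$x_1'=T(x_1)$, and conjugation gives $x_j'=T(x_j)$.
\end{proof}

\begin{Thm} \label{thm-rigid}
The transformation $\Phi$ has the following form.
\begin{enumerate}
\item[(i)] If $s$ is irrational, then $H(x)=\lambda^pA(x/\lambda)$ with
$\lambda\neq0$ constant.
\item[(ii)] If $\Gamma=[0,\infty)$ and $s=1$, there are $\lambda\in K$ and an
integer $\mu\ne0$ such that
\[
\frac BA=\sum_j\frac{r_j}{x+t_j}\quad\text{is sent to}\quad
\frac JH=\frac1\mu\sum_j\frac{r_j}{x+\lambda t_j^{\mu}} .
\]
If $U=\Ro$, then $\mu=\pm1$, so that $J/H$ is $\lambda^{-1}R(x/\lambda)$ or
$\lambda x^{-2}R(\lambda/x)$.
\item[(iii)] If $\Gamma=\R$ and $s=1$, there is $T\in K[y]$ such that
\[
\frac BA=\sum_j\frac{r_j}{x-x_j}\quad\text{is sent to}\quad
\frac JH=\pm\sum_j\frac{r_j}{x-T(x_j)} .
\]
\end{enumerate}
In cases {\rm(i)} and {\rm(ii)}, $\Phi$ is not convergent.
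\end{Thm}
\begin{proof}
(i) The function $S$ in \eqref{def-S} has no zeros. Indeed, it is positive at
negative $\xi\notin\Gamma$, and $\im S(\xi)\neq0$ at nonreal $\xi$. By
\eqref{ode} it is locally a nonzero multiple of a branch of $\xi^{s-1}$. The
invariance of $I$ therefore reads
\[
\sum_{j=1}^pc_jr_jx_j^{s-1}=\sum_{i=1}^ng_i\,(x_i')^{s-1},
\]
with nonzero constants $c_j$ and with $g_i\in\mathcal F$. Group the functions
$x_j$ and $x_i'$ into classes of constant multiples. The $x_j$ lie in $p$
different classes. By Lemma \ref{lem-indep}(b), each of these classes contains
some $x_i'$. Hence $n=p$ and, after renumbering, $x_j'=\lambda_jx_j$. The action
of $G$ shows that the constants $\lambda_j$ are all equal.

It follows that the constant term of the $l$-th iterate of $A$ is
$\lambda^{pl}A(0)$. If $\Phi$ were convergent, this would tend to $A_*(0)\ne0$.
Then $\lambda^p=1$ and $A(0)=A_*(0)$ throughout $U$, which is absurd.

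\smallskip
(ii) Put $\ell_j=\log(-x_j)$ and $\ell_i'=\log(-x_i')$. Partial fractions turn
the invariance into
\begin{equation} \label{log-identity}
\sum_{j=1}^pr_j\ell_j=g_0+\sum_{i=1}^nr_i'\ell_i',
\end{equation}
where $g_0\in\mathcal F$ comes from the multiple roots of $H$. The left side is
$\sum_{j<p}r_jv_j$, with $v_j=\ell_j-\ell_p$. Extend $v_1,\dots,v_{p-1}$ to a
basis, modulo constants, of the $\Q$-span of all the $\ell_j$ and $\ell_i'$.
Lemma \ref{lem-indep}(a) allows us to compare the coefficients of $v_j$ in
\eqref{log-identity}. We find that $r_j$ is a rational combination of the
$r_i'$. Lemma \ref{lem-galois} now gives $n=p$ and $r_j'=cr_j$. In particular
$g_0=0$, and \eqref{log-identity} becomes
\[
\sum_{j<p}r_j\bigl[c(\ell_j'-\ell_p')-v_j\bigr]=0 .
\]
Write each bracket as a constant plus a rational combination of the basis.
Lemma \ref{lem-indep}(a), together with the linear independence of
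$r_1,\dots,r_{p-1}$ over $\C$, shows that every bracket vanishes. With $\mu=1/c$
this says that
\begin{equation} \label{spread}
\ell_i'-\ell_j'=\mu(\ell_i-\ell_j)\qquad\text{for all }i,j.
\end{equation}
So $(x_1/x_2)^\mu=x_1'/x_2'$ belongs to $E$, which forces $\mu$ to be an
integer. The quotient $\lambda=(-x_j')/(-x_j)^\mu$ does not depend on $j$. It is
therefore fixed by $G$ and lies in $K$.

The equation $\sum(r_j')^2=\mu^{-2}\sum r_j^2$ is an identity in $K$. Hence $|\mu|$
is the same at all regular points. Define
\[
\Delta(A):=\max_{i,j}|\ell_i-\ell_j|,\qquad
\Delta_0(A):=\max_{i,j}|\im(\ell_i-\ell_j)| .
\]
By \eqref{spread} and continuity, $\Phi$ multiplies both quantities by $|\mu|$
at every point of $U$. We always have $\Delta_0<2\pi$, and $\Delta_0$ is not
identically zero on $\Ro$. Thus $U=\Ro$ implies $|\mu|=1$.

If $\Phi$ were convergent, then $|\mu|^l\Delta(A)\to\Delta(A_*)$ as $l\to\infty$.
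Since $|\mu|\geq1$, the function $\Delta$ would be constant on $U$. But
$\Delta>0$ at a regular point, and it decreases when all the $\ell_j$ are
multiplied by a number slightly less than $1$.

\smallskip
(iii) By the residue theorem, $\sum_{j\in P}r_j=\sum_{i\in P'}r_i'$, where $P$
and $P'$ index the poles in the upper half-plane and $|P|=p/2$. Apply $G$ to
this identity. Every sum of $p/2$ distinct $r_j$ then lies in the span of the
$r_i'$. So do the differences $r_i-r_j$, and these span $V$. Lemma
\ref{lem-galois} applies, and now $|P'|=p/2$ as well. The only linear relation among
the $r_j$ is $\sum r_j=0$, so the indicator functions satisfy
$\mathbf 1_P-\frac12=c\,(\mathbf 1_{P'}-\frac12)$. Hence $c=\pm1$.
\end{proof}

\begin{Note}
Part (iii) is a converse to the construction in \cite{hubbard,mm}. Up to sign,
every rational Landen transformation on $\R$ is a direct image, under a map that
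is allowed to depend on the integrand.
\end{Note}

Theorems \ref{thm-invariance}, \ref{thm-convergence} and \ref{thm-rigid} combine
to give the main result.

\begin{Thm} \label{thm-main}
Let $\Gamma$ be $\R$ or $[0,\infty)$, let $0<s\le1$, and let $p\ge2$, with $p$
even if $\Gamma=\R$. For the integral
$\int_\Gamma|x|^{s-1}R(x)\,dx$ on $\Ro_p(\Gamma,s)$, the following are equivalent.
\begin{enumerate}
\item[(a)] The exponent $s$ is rational and $(\Gamma,s)\ne([0,\infty),1)$.
\item[(b)] For every $m\ge2$ there is a rational Landen transformation of order
$m$ on all of $\Ro_p(\Gamma,s)$.
\item[(c)] There is a convergent rational Landen transformation on some
nonempty open subset of $\Ro_p(\Gamma,s)$.
\end{enumerate}
When they hold, the transformation in {\rm(b)} can be taken to be
\eqref{matrix}, and the integral is given by \eqref{value}.
\end{Thm}

\section{Radicals on the half-line} \label{sec-radicals}

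In this section $\Gamma=[0,\infty)$ and $s=1$. The integral is
\begin{equation} \label{log-formula}
I(R)=-\sum_{A(\xi)=0}\Res_{y=\xi}\ R(y)\log(-y).
\end{equation}
The transformation of Gauss involves a square root, so it is natural to ask what
algebraic maps can do here. Convergence becomes possible through the classical
device of computing a logarithm by repeated extraction of roots; compare
\cite{carlson}.

\begin{Prop} \label{prop-roots}
Let $k\ge2$. Replace $A=\prod(x+t_j)$ by $\prod(x+t_j^{1/k})$, and $R$ by
\[
\sum_{A(\xi)=0}\Res_{y=\xi}\ \frac{k\,R(y)}{x+(-y)^{1/k}} .
\]
This algebraic map sends $\Ro$ into itself and preserves $I$. Its iterates
converge to $\bigl((1+x)^p,\ I(R)(1+x)^{p-2}\bigr)$ with error $O(k^{-n})$.
\end{Prop}
\begin{proof}
The sum of the residues stays equal to zero. As in \eqref{dual}, invariance
follows from \eqref{log-formula}, because $k\log t^{1/k}=\log t$. For $x$ on a
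large circle, the $n$-th iterate is
\[
R_n(x)=\sum_{A(\xi)=0}\Res_{y=\xi}\ R(y)\,k^n
\left(\frac1{x+(-y)^{1/k^n}}-\frac1{x+1}\right)
=\frac{I(R)}{(1+x)^2}+O(k^{-n}).
\]
Also $A_n=(1+x)^p+O(k^{-n})$. Apply Cauchy's estimates to $B_n=A_nR_n$.
\end{proof}

We now show that a linear rate is the best possible. The obstruction is
arithmetic, and it does not depend on how the integrands are produced.

Let $\mathcal L$ be the $\Q$-vector space of all logarithms of nonzero algebraic
numbers. Let $h$ denote the absolute logarithmic height. We use three published
results.
\begin{enumerate}
\item[(T1)] Elements of $\mathcal L$ that are linearly independent over $\Q$ are,
together with $1$, linearly independent over $\Qb$ \cite[Theorem 2.1]{baker}.
\item[(T2)] Given $\lambda_0,\dots,\lambda_d\in\mathcal L$, there is a constant
$C$ with the following property. If the $b_i$ are integers, $|b_i|\le Q$ and
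$Q\ge2$, then $\sum b_i\lambda_i$ is either zero or at least $Q^{-C}$ in modulus
\cite[Theorem 3.1]{baker}.
\item[(T3)] Let $\lambda_1,\dots,\lambda_d\in\mathcal L$, $d\ge2$, be linearly
dependent over $\Q$. Suppose that the $e^{\lambda_i}$ generate a field of degree
$D$, and that $W\ge1$ bounds all $h(e^{\lambda_i})$ and $|\lambda_i|$. Then
there is a nontrivial relation $\sum b_i\lambda_i=0$ with integers
$|b_i|\le(11dD^3W)^{d-1}$ \cite[Lemma 7.19]{waldschmidt}.
\end{enumerate}

Fix a finite nonempty set $\Sigma\subset\Omega$ of algebraic numbers, and let
$\Lambda$ be the $\Q$-span of their logarithms. Let $R_0$ be a rational
function with algebraic coefficients, integrable over $[0,\infty)$, whose
integral $I_0$ satisfies
\begin{equation} \label{hyp}
I_0\notin\Qb+\Qb\Lambda .
\end{equation}
For $\Sigma=\{1\}$ this means only that $I_0$ is transcendental. For any
$\Sigma$, (T1) shows that it holds for $R_0=1/((x+1)(x+u))$ with $u$ a large
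prime.

\begin{Thm} \label{thm-arith}
There is a constant $C$, depending only on $I_0$ and $\Sigma$, with the following
property. Let $R$ be a rational function with algebraic coefficients, integrable
over $[0,\infty)$, whose integral is $I_0$. Let $-t_1,\dots,-t_d$ be its distinct
poles. If $M\ge2$ bounds $d$, the degree of $\Q(t_1,\dots,t_d)$ and the heights
$h(t_j)$, then
\[
\varepsilon:=\max_j\operatorname{dist}(t_j,\Sigma)\ge M^{-Cd}.
\]
\end{Thm}
\begin{proof}
By (T1), the natural map $\Qb\oplus(\Qb\otimes_\Q\mathcal L)\to\C$ is injective.
By \eqref{log-formula}, its image contains $I_0$. Write the tensor component of
$I_0$ as $\sum\alpha_i\otimes\omega_i$, with the $\alpha_i$ linearly independent
over $\Q$. If $I_0\in\Qb+\Qb Y$ for a subspace $Y\subset\mathcal L$, then every
$\omega_i$ lies in $Y$. By \eqref{hyp}, some $\omega_i$ is not in $\Lambda$.
Call it $\lambda_0$. Fix also a basis $\lambda_1,\dots,\lambda_c$ of $\Lambda$.
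These choices do not depend on $R$.

Formula \eqref{log-formula} for $R$ shows that $\lambda_0$ lies in the $\Q$-span
of the $\log t_j$. We may assume that $\varepsilon$ is smaller than a fixed
constant. Choose $u_j\in\Sigma$ closest to $t_j$, and put
$\eta_j=\log t_j-\log u_j$. Then $|\eta_j|\le C_1\varepsilon\le1$.

Extend $\lambda_1,\dots,\lambda_c$ by some of the $\eta_j$ to a basis of
$\Lambda+\sum\Q\eta_j$. This space contains $\lambda_0$. Apply (T3) to
$\lambda_0$ and this basis. There are at most $d+c+1$ logarithms, and both $D$
and $W$ are $O(M)$. We obtain an integer relation
\[
b_0\lambda_0+\sum_{i=1}^cb_i\lambda_i+\sum_jb_j'\eta_j=0
\]
with coefficients bounded by $Q=M^{C_2d}$. Here $b_0\neq0$, because the other
logarithms are independent. Since $\lambda_0\notin\Lambda$, the number
$\sum_{i=0}^cb_i\lambda_i$ is not zero. Now (T2) gives
$Q^{-C_3}\le dQC_1\varepsilon$, and the result follows.
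\end{proof}

By an {\em algebraic process} we mean a computation that starts from finitely
many algebraic numbers and performs a bounded number of operations at each step.
An operation is an arithmetic operation, or the choice of a root of a nonzero
polynomial of bounded degree whose coefficients have already been computed. The
rule that selects the operations and the roots is arbitrary, and any auxiliary
quantities may be kept.

\begin{Cor} \label{cor-linear}
Let $A_*$ be a monic polynomial of degree $p$ whose set of roots is $-\Sigma$.
Suppose that an algebraic process produces, at step $n$, a pair
$(A_n,B_n)\in\Ro$ whose integral $I_0$ is independent of $n$ and satisfies
\eqref{hyp}. Then there is $\theta>0$ such that
\[
\|A_n-A_*\|\ge\theta^n\qquad\text{for all }n\ge1,
\]
where the norm is the largest modulus of a coefficient.
\end{Cor}
\begin{proof}
Each operation multiplies the degree of the field generated so far by a bounded
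factor. It raises the largest height from $h$ to at most $O(h+1)$. The same holds
for the adjunction of the roots of $A_n$. So Theorem \ref{thm-arith} applies with
$d\le p$ and $M=C_4^n$. It gives a root $\xi$ of $A_n$ at distance at least
$\theta_1^n$ from every root of $A_*$, with $\theta_1>0$. If $\|A_n-A_*\|\le1$,
then $\xi$ is bounded, and
\[
\theta_1^{pn}\le|A_*(\xi)|=|A_*(\xi)-A_n(\xi)|\le C_5\|A_n-A_*\| . \qedhere
\]
\end{proof}

\begin{Note}
The corollary concerns sequences of rational integrands with a common integral.
It does not conflict with the fast evaluation of logarithms by the
arithmetic-geometric mean \cite{brent}, which passes through elliptic integrals.
\end{Note}

\section{Examples of rational Landen transformations} \label{sec-examples}

\begin{Example}
Take $\Gamma=\R$ and $m=3$, so that $N=4$ and
\[
T_A(y)=y\left(\frac{2k(y^2-1)-\delta(y^2+1)}{2k(y^2-1)+\delta(y^2+1)}\right)^k .
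\]
This one map serves all the exponents $s=1-q/k$. When $k=1$ and $\delta$ is
replaced by $1$, it becomes $(y^3-3y)/(3y^2-1)$. That is the map
$\cot\theta\mapsto\cot3\theta$ used in \cite{mm}.
\end{Example}

\begin{Example}
The proofs in Sections \ref{sec-family}--\ref{sec-convergence} also work for
$p=1$ on the half-line. By \eqref{multisection} with $j=4$ and $k=6$, the
integral of an odd function,
\[
\ift\frac{r\,x^3\,dx}{x^6+t},
\]
corresponds to $s=\frac23$. It is invariant under
\[
(t,r)\mapsto(tf^3,rf),\qquad f=\frac{3-w}{3+w},\qquad
w=\frac{z}{1+16z^2},\qquad z=\frac{t-1}{t+1}.
\]
The first step sends $(2,1)$ to $(3456/2197,\,12/13)$. The table shows the cubic
convergence of $t_n$ to $1$.

\medskip
\begin{center}
\begin{tabular}{||c|c|c|c|c|c|c||}
\hline
$n$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\ \hline
$\log t_n$ & $0.45$ & $0.20$ & $0.030$ & $1.1\times10^{-4}$ &
$4.9\times10^{-12}$ & $4.8\times10^{-34}$\\ \hline
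\end{tabular}
\end{center}
\end{Example}

\begin{Example}
For $p=k=2$, Proposition \ref{prop-roots} says that
$\ift c\,dx/(x^2+ax+b)$ is invariant under
\[
(a,b,c)\mapsto\left(\sqrt{a+2\sqrt b},\ \sqrt b,\
\frac{2c}{\sqrt{a+2\sqrt b}}\right).
\]
Starting from $(3,2,1)$, the iterates converge linearly to $(2,1,\log2)$. By
Corollary \ref{cor-linear}, no algebraic process that preserves this integral
can approach that limit at a superlinear rate.
\end{Example}

\section{Conclusions} \label{sec-conclusions}

Rational Landen transformations of every order exist for all rational power
weights on the line and on the half-line, with the single exception of the
unweighted half-line. In that case, and for irrational exponents, there is no
convergent rational Landen transformation at all. The order of convergence
proved here is asymptotic. We have not optimized the damping factor
\eqref{def-delta}, and the initial phase can be long when $p$ is large or a pole
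is close to the path of integration.

\end{document}
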